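\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ecc}{ecc}

\begin{document}

\title[]{The sharp hitting time for the boundary\\ of a combinatorial graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steinerberger showed that a random walk on a graph $G$ with maximal degree $\Delta$ and diameter $D$ reaches the boundary $\partial G$ within $\Delta D^2$ steps on average, and left open whether the factor $\Delta$ is correct. We prove (1) the bound $\Delta D^2/8$, in a pointwise form that is an identity on every path, and (2) that $(1/8-o(1))\Delta D^2$ is attained by graphs of large degree. The best constant in front of $D^2$ is therefore $(1/8+o(1))\Delta$. The method also gives (3) a sharp Faber-Krahn inequality and (4) a sharp Alexandrov-Bakelman-Pucci estimate, both independent of the degrees.
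\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}
Throughout, $G=(V,E)$ is a finite, simple, connected graph with maximal degree $\Delta$ and diameter $D \geq 2$. Relaxing a definition of Chartrand-Erwin-Johns-Zhang \cite{ch}, Steinerberger used the graph distance to single out a set of boundary vertices.

\begin{quote}
\textbf{Definition} (\cite{stein})\textbf{.} The boundary $\partial G$ is the set of $v \in V$ that admit a \emph{witness} $w \in V$ with
$$ \frac{1}{\deg(v)} \sum_{u \sim v} d(u,w) < d(v,w).$$
\end{quote}

Given $w$, call a neighbor $u$ of $v$ \emph{closer} if $d(u,w)<d(v,w)$ and \emph{farther} if $d(u,w)>d(v,w)$. Then $v$ is \emph{interior}, meaning $v \notin \partial G$, exactly when it has at least as many farther as closer neighbors for every $w$.

\subsection{Hitting the boundary}
Let $v_0,v_1,\dots$ be the simple random walk on $G$ and let $T$ be the first time at which it lies in $\partial G$. We write $\mathbb{E}_v$ and $\mathbb{P}_v$ when $v_0=v$. The potential theory developed in \cite{pot} is built on the following counterpart of P\'olya's bound \cite{polya} for the lifetime of Brownian motion in a domain.

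\begin{thm}[Steinerberger {\cite[Theorem 1]{pot}}]
For all $v \in V$, we have $\mathbb{E}_v T \leq \Delta D^2$.
\end{thm}

The proof in \cite{pot} follows the distance from the starting point and in fact gives $\Delta D^2/2$. We are not aware of a later improvement. Grids show that the power $D^2$ is needed, but they give no information about the factor $\Delta$.

\subsection{The big picture}
The factor $\Delta$ pays for steps that leave the distance to a given vertex unchanged. It is needed in full only if almost every step is of this kind for a very long time. This is hard to arrange, since an interior vertex has to satisfy one inequality for each vertex of the graph. Most of this paper is a construction showing that it can be arranged. The matching upper bound is short: we keep the submartingale idea of \cite{pot} but apply it to the eccentricity, which compares $G$ with the path of the same diameter.

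\section{Results}

\subsection{Random walks.}
The eccentricity $\ecc(v)=\max_{w} d(v,w)$ lies between $D/2$ and $D$. On the path $\{0,1,\dots,D\}$, a walk started in $k$ needs $k(D-k)$ steps on average to reach an endpoint. This formula controls every graph.

\begin{theorem}
For all $v \in V$,
\begin{equation} \label{eq:main}
\mathbb{E}_v \sum_{t=0}^{T-1} \frac{1}{\deg(v_t)} \leq \frac{\ecc(v)(D-\ecc(v))}{2}.
\end{equation}
In particular,
$$ \mathbb{E}_v T \leq \frac{\Delta}{2} \ecc(v)(D-\ecc(v)) \leq \frac{\Delta D^2}{8}.$$
Moreover, $T$ is stochastically dominated by the hitting time of $\{0,D\}$ for the lazy walk on $\mathbb{Z}$ that starts in $\ecc(v)$ and moves to either side with probability $1/\Delta$.
\end{theorem}

The bounds involving $\ecc(v)$ are identities at every vertex of every path.

\subsection{The dependence on the degree.}
Paths only show sharpness for $\Delta=2$, and one might hope that $\Delta$ can be replaced by a more slowly growing function. It cannot, and even the constant $1/8$ remains optimal for large degrees.

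\begin{theorem}
For every $\varepsilon>0$ there is $C$ with the following property. For all integers $D \geq C$ and $\Delta \geq D^C$, there is a connected graph with diameter at most $D$ and maximal degree at most $\Delta$ containing a vertex $v$ with
$$ \mathbb{E}_v T \geq \left(\frac18-\varepsilon\right) \Delta D^2.$$
\end{theorem}

Let $c(\Delta)$ be the smallest number such that $\mathbb{E}_v T \leq c(\Delta) \operatorname{diam}(G)^2$ in all graphs of maximal degree at most $\Delta$. Theorems 1 and 2 give
$$ c(\Delta) \leq \frac{\Delta}{8} \qquad \mbox{and} \qquad \lim_{\Delta \to \infty} \frac{c(\Delta)}{\Delta} = \frac18.$$
The degree in our examples is polynomially large in the diameter. We do not determine the best constant when $\Delta \geq 3$ is fixed and $D \to \infty$.

\subsection{The Faber-Krahn inequality.}
Among all graphs of a given diameter, the path also has the smallest Dirichlet eigenvalue.

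\begin{theorem}[Faber-Krahn]
If $f:V \to \mathbb{R}$ vanishes on $\partial G$, then
$$ \sum_{(u,v) \in E} (f(u)-f(v))^2 \geq \left(2-2\cos\frac{\pi}{D}\right) \sum_{v \in V} f(v)^2.$$
\end{theorem}

The constant is asymptotic to $\pi^2/D^2$ and is attained by $f(k)=\sin(\pi k/D)$ on the path. For trees, bounds of a similar form in terms of the inscribed radius were given by Lin-Liu-You-Zhao \cite{lin}.

In \cite[Theorem 2]{pot} the inequality is stated with the constant $\delta/(4D^2)$, where $\delta$ is the minimal degree. The factor $\delta$ cannot be kept. Take a clique $K_m$ and join each of its vertices by one edge to a private copy of $K_m$, so that $D=5$ and $\delta=m-1$. Seen from any other vertex, a vertex of the central clique has exactly one closer neighbor and at least one farther neighbor, so it is interior. The indicator function of the central clique has Rayleigh quotient $1$, which is less than $\delta/(4D^2)$ for $m \geq 102$. The constant $\delta/(\Delta D^2)$, which follows from \cite[Theorems 1 and 3]{pot}, is not affected by this example.

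\subsection{Alexandrov-Bakelman-Pucci.}
Let $(Lf)(v)=\sum_{u \sim v}(f(v)-f(u))$ be the Graph Laplacian. The estimate below appears in \cite[Theorem 4]{pot} with the constant $2(\Delta/\delta)D^2$. In contrast to Theorem 2, the degrees can be removed here.

\begin{theorem}[Alexandrov-Bakelman-Pucci]
For all $f:V \to \mathbb{R}$,
$$ \max_{V} f \leq \max_{\partial G} f + \frac12 \left\lfloor \frac{D^2}{4} \right\rfloor \| \max\{Lf,0\} \|_{L^{\infty}(V \setminus \partial G)}.$$
\end{theorem}

Equality holds for $f(k)=k(D-k)$ on the path.

\section{Some preparatory statements}
We first show that, at an interior vertex, the eccentricity is at least as likely to go up as to go down.

\begin{proposition}
Let $v$ be interior and $k=\ecc(v)$. Let $n_{\pm}$ be the number of neighbors of $v$ with eccentricity $k \pm 1$. Then $n_+ \geq \max\{n_-,1\}$, and hence $k<D$. If $k=D/2$, then $n_-=0$ and $n_+ \geq 2$.
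\end{proposition}

\begin{proof}
Choose $w$ with $d(v,w)=k$. Every farther neighbor has eccentricity $k+1$, every neighbor of eccentricity $k-1$ is closer, and there is at least one closer neighbor. Since $v$ is interior, $n_+ \geq \max\{n_-,1\}$.

If $k=D/2$, then $n_-=0$ because no eccentricity is smaller than $D/2$. Take $x,y$ with $d(x,y)=D$. Both are within distance $D/2$ of $v$, so $v$ is the midpoint of a shortest path from $x$ to $y$. Its two neighbors on that path have eccentricity $k+1$.
\end{proof}

For $\psi:\{0,\dots,D\} \to \mathbb{R}$ and $0<k<D$, put $\psi^*(k)=2\psi(k)-\psi(k-1)-\psi(k+1)$. This is the Laplacian of $\psi$ on the path.

\begin{proposition}
Suppose that $\psi^* \geq 0$ and $\psi(k)=\psi(D-k)$ for all $k$. Then, at every interior vertex $v$,
$$ L(\psi \circ \ecc)(v) \geq \psi^*(\ecc(v)).$$
\end{proposition}

\begin{proof}
Let $k=\ecc(v)$, $\alpha=\psi(k)-\psi(k+1)$ and $\beta=\psi(k-1)-\psi(k)$. The claim is $n_+\alpha-n_-\beta \geq \alpha-\beta$. If $k>D/2$, concavity and symmetry give $\alpha \geq \beta \geq 0$, so
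$$n_+\alpha-n_-\beta \geq n_+(\alpha-\beta) \geq \alpha-\beta.$$
If $k=D/2$, then $\alpha=-\beta \geq 0$ and $n_+\alpha-n_-\beta \geq 2\alpha=\alpha-\beta$.
\end{proof}

\section{Proof of Theorem 1}
\begin{proof}
Every $f:V \to \mathbb{R}$ satisfies
\begin{equation} \label{eq:step}
\mathbb{E}_v f(v_1) = f(v)-\frac{(Lf)(v)}{\deg(v)}.
\end{equation}
The function $\psi(k)=k(D-k)/2$ has $\psi^*=1$. By Proposition 2,
$$ \psi(\ecc(v_{t \wedge T})) + \sum_{s<t \wedge T} \frac{1}{\deg(v_s)}$$
is a supermartingale. Since $\psi \geq 0$, letting $t \to \infty$ gives \eqref{eq:main}.

Now let $\psi_t(k)$ be the probability that the lazy walk started in $k$ has not hit $\{0,D\}$ by time $t$. This function is symmetric and $\psi_t^*=\Delta(\psi_t-\psi_{t+1}) \geq 0$. We show $\mathbb{P}_v(T>t) \leq \psi_t(\ecc(v))$ by induction on $t$. There is nothing to prove for $v \in \partial G$, so let $v$ be interior and $k=\ecc(v)$. The case $t=0$ holds because $0<k<D$. The induction hypothesis, \eqref{eq:step} and Proposition 2 give
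\[ \mathbb{P}_v(T>t+1) \leq \mathbb{E}_v \psi_t(\ecc(v_1)) \leq \psi_t(k)-\frac{\psi_t^*(k)}{\Delta} = \psi_{t+1}(k). \qedhere \]
\end{proof}

\section{Proof of Theorem 2}

\subsection{The Idea.}
Consider the Cartesian product of a path of length $\ell$ with a large clique $K_m$, which we call a column. A walk started at one end needs about $m\ell^2/2$ steps to reach the other. However, every vertex of a column is in the boundary: a typical witness sees two closer neighbors and only one farther neighbor. A leaf at every vertex would repair this, but would stop the walk after about $m$ steps.

Instead, we take many columns and give each vertex six extra neighbors, each of them shared with a large number of other columns. For a nearby witness, five of the six are farther, so they do the work of leaves. A distant witness arrives through a shortcut, which reaches the whole clique at once and does not reach the extra neighbors any earlier. Actual leaves are then needed only at the shared vertices and at the shortcuts, and these are rare. To keep the diameter close to $2\ell$, we carry this out separately in $J$ blocks of length $b$.

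Fix integers $b,R,m \geq 2$ and $J \geq 1$, and put $\ell=Jb$.

\subsection{The horizontal graphs.}
We use a theorem of Erd\H{o}s and Sachs \cite{es} (see also \cite{cage}): for $q,g \geq 3$ there is a $q$-regular graph of girth $g$ with at most $4\sum_{t=1}^{g-2}(q-1)^t \leq q^g$ vertices. Let $X$ be such a graph with $q=6R$ and $g=50b$.

Call the vertices of $X$ \emph{lines}. Split the neighborhood of each vertex of $X$ into $R$ sets of size six, and call these sets \emph{points}. A point is said to lie on each of its six elements. Let $U$ be the set of all points and lines; the lines make up a fraction $1/(R+1)$ of $U$. We define graphs $H_0 \subset H_1 \subset H_2 \subset H_3$.
\begin{itemize}
\item $H_0$ has vertex set $U$ and no edges.
\item $H_1$ joins each point to its six lines.
\item $H_2$ also joins any two points on a common line.
\item $H_3$ has, in addition, a \emph{twin} $\Lambda'$ for each line $\Lambda$, adjacent to $\Lambda$ and to all points on $\Lambda$. It also has one \emph{apex}, joined to each twin by a separate path of length 4.
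\end{itemize}
Let $d_k$ be the distance in $H_k$, possibly infinite. The apex is at distance exactly 5 from each vertex of $U$ and at most 5 from each vertex of $H_3$. A cycle in $H_1$ yields a closed non-backtracking walk of the same length in $X$, so $H_1$ is bipartite with girth at least $50b$. Hence, for $e,y \in U$,
\begin{equation} \label{eq:girth}
d_1(e,y)<25b \quad \Longrightarrow \quad \mbox{at most one $H_1$-neighbor of $y$ is closer to $e$.}
\end{equation}

\begin{lemma}
The following statements hold.
\begin{enumerate}
\item[(a)] If $e,y \in U$ are distinct and $\nu \in \{0,1,2\}$ of them are lines, then
$$d_2(e,y)=\frac{d_1(e,y)+\nu}{2} \qquad \mbox{and} \qquad d_3(e,y)=\min\{d_2(e,y),10\}.$$
\item[(b)] If $k \geq 2$, the point $x$ lies on $\Lambda$ and $e \neq \Lambda$, then $d_k(e,x) \leq d_k(e,\Lambda)$.
\item[(c)] Given $e \in V(H_3)$ and a line $\Lambda$, there is at most one point $x$ on $\Lambda$ such that, for some $k$, both $d_k(e,x)<d_k(e,\Lambda)$ and $d_k(e,x) \leq 4b+12$.
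\end{enumerate}
\end{lemma}

\begin{proof}
A line, its twin and its points form a clique. Thus a shortest path in $H_2$ or $H_3$ between vertices of $U$ either uses the apex or has only points as inner vertices. This gives (a). Part (b) holds because each neighbor of $\Lambda$ is equal or adjacent to $x$.

For (c), let $x$ and $k$ be as stated. A shortest path from $e$ to $x$ avoids the apex, since otherwise $\Lambda$ would be as close to $e$ as $x$ is. Put $e^\circ=e$ if $e \in U$. Otherwise $e$ lies on the path from the apex to the twin of exactly one line, and we call that line $e^\circ$. By \eqref{eq:girth}, it suffices to show that
$$ d_1(e^\circ,x)<d_1(e^\circ,\Lambda) \leq 8b+25.$$
This is clear for $k \leq 1$. For $k \geq 2$, the shortest path from $e$ to a point $x'$ that avoids the apex has length $\alpha+\lceil d_1(e^\circ,x')/2 \rceil$, where $\alpha \geq 0$ depends only on $e$. Hence $d_1(e^\circ,x) \leq 8b+24$. Also $e^\circ \neq \Lambda$, since otherwise $d_k(e,\Lambda) \leq \alpha+1=d_k(e,x)$. If we had $d_1(e^\circ,\Lambda)<d_1(e^\circ,x)$, some point $x'$ on $\Lambda$ would satisfy $d_1(e^\circ,x')=d_1(e^\circ,x)-2$. Then $d_k(e,\Lambda) \leq d_k(e,x')+1 \leq d_k(e,x)$, a contradiction.
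\end{proof}

\subsection{The vertical graph.}
The graph $Z$ has three kinds of vertices, each with a \emph{height}:
\begin{itemize}
\item \emph{column vertices} $(h,c)$ of height $h \in \{0,\dots,\ell\}$ and color $c \in \{1,\dots,m\}$,
\item \emph{gates} $p_h$ of height $h \in \{-b,\dots,\ell\}$,
\item \emph{rail vertices} $r_h$ of height $h \in \{\frac12,\frac32,\dots,\ell-\frac12\}$.
\end{itemize}
For $h \in \{0,\dots,\ell\}$, the gate $p_h$ and the $m$ column vertices of height $h$ form a clique. The remaining edges, whenever both ends exist, are
$$ (h,c) \sim (h+1,c), \qquad r_h \sim r_{h+1}, \qquad r_h \sim p_{h \pm 1/2}, \qquad p_{h-1} \sim p_h \ \mbox{ for } h \leq 0.$$
Moving along the column or the rail shows that a vertex $z$ of height $h$ satisfies
\begin{equation} \label{eq:Z}
d_Z(p_a,z) \leq |h-a|+1.
\end{equation}
Equality holds if $z$ is a column vertex, because entering the column does not change the height. It also holds if $z=p_h$ with $h>\max\{a,0\}$, because the last step then changes the height by at most $1/2$.

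The blocks are $I_0=[0,b]$ and $I_i=(ib,(i+1)b]$ for $1 \leq i<J$. For each $0 \leq i<J$ we give every vertex $z$ a \emph{level} $k_i(z)$. Rail vertices have level 0. A column vertex has level 1 if its height is in $I_i$ and level 0 otherwise. For gates,
$$ k_i(p_h)=\begin{cases} 3 & \mbox{if } h \leq (i-1)b, \\ 2 & \mbox{if } (i-1)b<h \leq ib, \\ 1 & \mbox{if } ib<h \leq (i+1)b+1, \\ 0 & \mbox{otherwise.} \end{cases}$$
We say that $p_a$ \emph{dominates} $z$ if $k_i(p_a) \geq k_i(z)$ for all $i$. By definition, $p_a$ dominates all rail vertices, all gates of height at least $a$ and all column vertices of height at least $a-1$.

\begin{lemma}
Let $\gamma$ be a walk in $Z$ from $p_a$ to a vertex of integer height $h$, with no gate lower than $p_a$. Suppose its lowest column vertex has height $t<\min\{a,h\}$. Then $p_{t+1}$ dominates all vertices of $\gamma$, and every vertex of height $h$ can be reached from $p_a$ through $p_{t+1}$ in fewer than $|\gamma|$ steps.
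\end{lemma}

\begin{proof}
Domination follows from $t+1 \leq a$. We have $|\gamma| \geq (a-t+1)+(h-t)$, while \eqref{eq:Z} provides a walk through $p_{t+1}$ of length at most $(a-t)+(h-t)$.
\end{proof}

\subsection{The construction.}
The vertices of the graph $G_0$ are the pairs $(z,y)$ with $z \in V(Z)$ and $y=(y_0,\dots,y_{J-1})$, where $y_i \in V(H_{k_i(z)})$. Two vertices $(z,y)$ and $(z',y)$ are adjacent if $z \sim z'$. Two vertices $(z,y)$ and $(z,y')$ are adjacent if $y$ and $y'$ differ in exactly one coordinate $i$, and $y_i \sim y_i'$ in $H_{k_i(z)}$.

For a walk $\gamma$ in $Z$, let $k_i(\gamma)$ be the maximum of $k_i$ along $\gamma$. If $w=(z,e)$ is any vertex and $u=(z',y)$ has $y \in U^J$, then
\begin{equation} \label{eq:dist}
d(w,u)=\min_{\gamma} \Big( |\gamma|+\sum_{i=0}^{J-1} d_{k_i(\gamma)}(e_i,y_i) \Big),
\end{equation}
where $\gamma$ runs over the walks from $z$ to $z'$. Indeed, projecting a path to its coordinates gives `$\geq$'. For `$\leq$', follow $\gamma$ and move coordinate $i$ from $e_i$ to $y_i$ at the first vertex where $k_i$ is maximal; if $e_i \notin U$, this is the initial vertex. A minimizing walk is called \emph{optimal for $u$}, and the $i$-th summand is the \emph{cost} of coordinate $i$. Raising a level never raises a cost.

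The gate $p_{-b}$ has all levels equal to 3. By \eqref{eq:Z} and \eqref{eq:dist}, $G_0$ is connected and
\begin{equation} \label{eq:diam}
\operatorname{diam}(G_0) \leq 2(\ell+b+1+10J).
\end{equation}

Let $S$ be the set of vertices $(z',y)$ such that $y \in U^J$ and $z'$ is a column vertex or a gate of height $0 \leq h<\ell$. A vertex $((h,c),y) \in S$ with $h \in I_j$ is of \emph{point type} or of \emph{line type} according to whether $y_j$ is a point or a line. Its neighbors are at most two vertical neighbors, the gate $(p_h,y)$, the $m-1$ vertices of other colors, and the vertices obtained by moving $y_j$ along an edge of $H_1$. The other vertices of $S$ are of \emph{gate type}.

\subsection{Counting closer neighbors.}
In this subsection we fix an arbitrary vertex $w=(z,e)$ of $G_0$. Let $c_0$ be the color of $z$ if $z$ is a column vertex, and $c_0=1$ otherwise. If $c' \neq c_0$, changing the color $c'$ into $c$ along a walk fixes $z$, preserves the levels and does not increase the length. Therefore
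\begin{equation} \label{eq:color}
d\big(w,((h,c),y)\big) \leq d\big(w,((h,c'),y)\big) \qquad \mbox{for all } c \mbox{ and all } c' \neq c_0.
\end{equation}
In particular, at most one of the $m-1$ neighbors of another color is closer.

\begin{lemma}
A vertex of line type has at most five closer neighbors. A vertex of gate type has at most one closer neighbor in the column.
\end{lemma}

\begin{proof}
Let $v=((h,c),y)$ with $h \in I_j$ and $y_j=\Lambda$. By \eqref{eq:color}, it suffices to show that at most one point $x$ on $\Lambda$ gives a closer neighbor $u$. Let $\gamma$ be optimal for such a $u$ and let $k=k_j(\gamma)$. Using $\gamma$ for $v$ in \eqref{eq:dist} shows that $d_k(e_j,x)<d_k(e_j,\Lambda)$. A round trip from $(h,c)$ to $p_{(j-1)b}$ takes at most $4b+2$ steps and makes the cost of coordinate $j$ at most 10. Optimality thus forces $d_k(e_j,x) \leq 4b+12$, and Lemma 1(c) applies.

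Now let $v=(p_h,y)$, let $c \neq c_0$ and let $\gamma$ be optimal for $((h,c),y)$. It suffices to turn $\gamma$ into a walk to $p_h$ without increasing its length or lowering its levels. If $\gamma$ stays in the column, give all its vertices the color $c_0$. This saves a step, which we use to move to $p_h$. Otherwise let $p_a$ be the last vertex of $\gamma$ outside the column. If $\gamma$ afterwards goes below height $\min\{a,h\}$, apply Lemma 2 to this final part. If it does not, the final part is dominated by $p_{\min\{a,h\}}$ and has length at least $|h-a|+1$. We then replace it by a shortest path from $p_a$ to $p_h$.
\end{proof}

The next lemma is the main step. It says that the vertices of point type, which are almost all of $S$, need no leaves.

\begin{lemma}
A vertex of point type has at least as many farther as closer neighbors.
\end{lemma}

\begin{proof}
Let $v=((h,c),y)$ with $h \in I_j$, $h<\ell$ and $y_j=x$. Write $v^{\pm}$ for its vertical neighbors of height $h \pm 1$; there is no $v^-$ if $h=0$. For each of the six lines $\Lambda$ through $x$, write $v_\Lambda$ for the neighbor in which $\Lambda$ replaces $x$.

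\smallskip
\textit{Case 1: $e_j$ is not a line through $x$, and every neighbor $u \neq v^-$ has an optimal walk $\gamma$ with $k_j(\gamma) \geq 2$.}

Take such $u$ and $\gamma$. The endpoint $z_u$ of $\gamma$ has height $h$ or $h+1$, and the lowest gate $p_a$ on $\gamma$ has $a \leq jb \leq h$. By Lemma 2 and optimality, $\gamma$ meets no column vertex of height less than $a$ after visiting $p_a$. So $p_a$ dominates this final part of $\gamma$, and replacing it by a shortest path from $p_a$ to $(h,c)$ lowers no level. Use the new walk for $v$ in \eqref{eq:dist}. No coordinate costs more than it did for $u$; for $u=v_\Lambda$ this follows from Lemma 1(b). Hence
$$ d(w,u)-d(w,v) \geq d_Z(p_a,z_u)-(h-a+1).$$
By the equality cases of \eqref{eq:Z}, the right-hand side is 1 for $u=v^+$. It is 0 for the $v_\Lambda$ and for the neighbors of other colors. It is also 0 for the gate if $h>0$, because then $h>jb \geq \max\{a,0\}$. Thus $v^+$ is farther, and only one neighbor can be closer: $v^-$ if $h>0$, and the gate if $h=0$.

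\smallskip
\textit{Case 2: all other $w$.}

We show that five of the $v_\Lambda$ are farther. This suffices, since the only neighbors that can then be closer are $v^+$, $v^-$, the gate, the sixth $v_\Lambda$ and one vertex of another color.

We first bound $s=d_1(e_j,x)$. If $e_j$ is a line through $x$, then $s=1$ and we put $\lambda=0$. Otherwise some neighbor $u \neq v^-$ has an optimal walk $\gamma$ with $k_j(\gamma) \leq 1$; in particular $e_j \in U$. Let $\lambda$ be twice the distance in $Z$ from $\gamma$ to the set of gates of height at most $jb$. Applying \eqref{eq:Z} at the endpoint of $\gamma$ gives $\lambda \leq 2b+4$. The cost $s'$ of coordinate $j$ is a distance in $H_1$ and satisfies $s' \geq s-1$. By Lemma 1(a), a detour of length $\lambda$ would make this cost at most $s'/2+1$, so optimality gives $s' \leq 2\lambda+2$. In either situation,
$$ s \leq 2\lambda+3 \leq 4b+11.$$
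By \eqref{eq:girth}, at least five lines $\Lambda$ through $x$ have $d_1(e_j,\Lambda)=s+1$. Fix one of them. Lemma 1(a) gives
\begin{equation} \label{eq:out}
d_2(e_j,x)+1=d_2(e_j,\Lambda) \leq \lambda+3 \leq 2b+7.
\end{equation}
Let $\gamma'$ be optimal for $v_\Lambda$ and put $k=k_j(\gamma')$; we have $k \geq 1$ since $e_j \neq \Lambda$. If $k \leq 2$, or if $d_2(e_j,\Lambda) \leq 10$, then $d_k(e_j,x)=d_k(e_j,\Lambda)-1$. Using $\gamma'$ for $v$ then shows that $v_\Lambda$ is farther.

It remains to exclude that $k=3$ and $d_2(e_j,\Lambda)>10$. In that event $\lambda>4$ by \eqref{eq:out}, so the walk $\gamma$ is defined and all its vertices have height greater than $jb+1$. In particular, the height $h_0$ of $z$ exceeds $jb$. Moreover $k_i(\gamma)=0$ for $i<j$, which forces $e_i=y_i$ for $i<j$. Put
$$A=h_0+h-2jb+\sum_{i>j} d_3(e_i,y_i).$$
The walk $\gamma'$ visits a gate of height at most $(j-1)b$ and coordinate $j$ costs 10, so
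$$ d(w,v_\Lambda) \geq A+2b+10.$$
On the other hand, $p_{jb}$ has level 2 in coordinate $j$ and level 3 in all coordinates $i>j$. By \eqref{eq:Z} and \eqref{eq:out}, a shortest walk through $p_{jb}$ gives
$$ d(w,v_\Lambda) \leq A+2+(2b+7)=A+2b+9.$$
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem 2}
\begin{proof}
Put $B=4+J|V(H_3)|$. A vertex $(p_h,y)$ of $G_0$ has fewer than $B$ neighbors outside the column. We obtain $G$ from $G_0$ by attaching five leaves to each vertex of line type and $B$ leaves to each vertex of gate type. (Offsetting closer neighbors by pendant paths is a device from \cite{wxml}.) The maximal degree of $G$ is at most $m+2B$, and \eqref{eq:diam} gives
$$ \operatorname{diam}(G) \leq J(2b+20)+2b+4.$$

Every $v \in S$ is interior in $G$. For $w$ in $G_0$, the required inequality follows from Lemmas 3 and 4, because distances in $G_0$ are unchanged and the leaves at $v$ are farther. A leaf attached to some $w \neq v$ gives the same counts as $w$. If the witness is a leaf at $v$, then that leaf is the only closer neighbor and all others are farther.

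Let $\phi(v)=\mathbb{E}_vT$, so that $L\phi=\deg$ on $S$. Let $\eta=\ell-h$ at the vertices of $S$ of height $h$, and $\eta=0$ outside $S$. Since $L$ is symmetric,
\begin{equation} \label{eq:green}
\sum_{v} \eta(v)\deg(v)=\sum_{v} \phi(v)(L\eta)(v) \leq \max_v \phi(v) \cdot \sum_{v} \max\{(L\eta)(v),0\}.
\end{equation}
Write $N=|U|^J$. At each height $0 \leq h<\ell$ there are $Nm$ vertices of point or line type, each of degree at least $m$. The left-hand side is therefore at least $Nm^2\ell^2/2$.

At a vertex of point type, $L\eta$ equals 1 if $h=0$ and vanishes otherwise. At a vertex of line type the leaves add at most $5\ell$ to this value, and there are at most $Nm\ell/R$ such vertices. At each of the $N\ell$ vertices of gate type, $L\eta \leq 2B\ell$. Outside $S$ we have $L\eta \leq 0$. The last sum in \eqref{eq:green} is thus at most $N(m+5m\ell^2/R+2B\ell^2)$, and
\begin{equation} \label{eq:lower}
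\max_v \mathbb{E}_vT \geq \frac{m\ell^2}{2} \left(1+\frac{5\ell^2}{R}+\frac{2B\ell^2}{m}\right)^{-1}.
\end{equation}

It remains to choose the parameters. Fix $b$ such that $\frac18(1+10/b)^{-2}>\frac18-\varepsilon$. Given a large $D$ and $\Delta \geq D^{200b+3}$, let
$$ J=\left\lfloor \frac{D-2b-4}{2b+20} \right\rfloor, \qquad R=D^3, \qquad m=\Delta-2B.$$
Here $B$ does not depend on $m$. Since $|V(H_3)| \leq (R+6)(6R)^{50b}$, we have $B \leq D^{200b}$ for large $D$. The graph $G$ has diameter at most $D$ and maximal degree at most $\Delta$. As $D \to \infty$, uniformly in $\Delta$, we have $m/\Delta \to 1$ and $\ell/D \to b/(2b+20)$, and the bracket in \eqref{eq:lower} tends to 1. The right-hand side of \eqref{eq:lower}, divided by $\Delta D^2$, therefore tends to $\frac18(1+10/b)^{-2}$.
\end{proof}

\section{Proof of Theorem 3 and Theorem 4}

\subsection{Proof of Theorem 3}
\begin{proof}
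We use the classical supersolution argument, as in \cite[\S 6]{pot}. The function $\phi(v)=\sin(\pi\ecc(v)/D)$ is nonnegative. At interior vertices it is positive by Proposition 1 and satisfies $L\phi \geq (2-2\cos(\pi/D))\phi$ by Proposition 2. Write $f=g\phi$ with $g=0$ on $\partial G$. Expanding both sides edge by edge shows that
$$ \sum_{(u,v) \in E}(f(u)-f(v))^2=\sum_{(u,v) \in E}\phi(u)\phi(v)(g(u)-g(v))^2+\sum_{v \in V} g(v)^2\phi(v)(L\phi)(v).$$
The first sum on the right is nonnegative, and the second is at least $(2-2\cos(\pi/D))\sum_v f(v)^2$.
\end{proof}

\subsection{Proof of Theorem 4}
\begin{proof}
Since $\mathbb{E}_vT<\infty$, equation \eqref{eq:step} and optional stopping give
$$ f(v)=\mathbb{E}_v f(v_T)+\mathbb{E}_v\sum_{t=0}^{T-1}\frac{(Lf)(v_t)}{\deg(v_t)}.$$
The first term is at most $\max_{\partial G}f$. For the second, use \eqref{eq:main} together with $k(D-k) \leq \lfloor D^2/4 \rfloor$ for integers $k$.
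\end{proof}

\begin{thebibliography}{9}

\bibitem{ch} G. Chartrand, D. Erwin, G. Johns and P. Zhang, Boundary vertices in graphs, Discrete Math. 263 (2003), 25--34.

\bibitem{wxml} N. Chiem, W. Dudarov, C. Lee, S. Lee and K. Liu, A characterization of graphs with at most four boundary vertices, arXiv:2209.04438.

\bibitem{es} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963), 251--257.

\bibitem{cage} G. Exoo and R. Jajcay, Dynamic cage survey, Electron. J. Combin., Dynamic Survey DS16 (2013).

\bibitem{lin} H. Lin, L. Liu, Z. You and D. Zhao, Estimates of the first Dirichlet eigenvalue of graphs, arXiv:2510.04557.

\bibitem{polya} G. P\'olya, Torsional rigidity, principal frequency, electrostatic capacity and symmetrization, Quart. Appl. Math. 6 (1948), 267--277.

\bibitem{stein} S. Steinerberger, The boundary of a graph and its isoperimetric inequality, Discrete Appl. Math. 338 (2023), 125--134.

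\bibitem{pot} S. Steinerberger, Potential theory and the boundary of combinatorial graphs, arXiv:2507.20833.

\end{thebibliography}
\end{document}
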